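\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\ovl}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
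\DeclareMathOperator{\soc}{soc}

\title{Multiplicity one via endomorphisms of projective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a modular mod $p$ Galois representation $\rbar$ of a totally real field unramified at $p$, subject to the Taylor--Wiles hypotheses, and its restriction $\rhobar$ to a decomposition group at a place $v$ above $p$.
For sufficiently generic $\rhobar$, work of Hu--Wang, Le--Morra--Schraen and Le identifies the $\rbar$-part of the mod $p$ cohomology of Shimura curves at full congruence level at $v$ with the representation $D_0(\rhobar)$ of Breuil and Pa\v{s}k\={u}nas.
We give a short proof, which treats tame and wild $\rhobar$ together and needs only the genericity condition of Breuil and Pa\v{s}k\={u}nas.
The point is that the endomorphisms of an integral projective envelope act on its patched module through the local deformation ring.
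\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq 5$, a totally real field $F$ in which $p$ does not ramify, and a place $v$ of $F$ above $p$, with residue field $k_v$.
Let $\rbar:G_F\to\GL_2(\F)$ be a modular mod $p$ Galois representation and put $\rhobar=\rbar|_{G_{F_v}}$.
The $\rbar$-part of the mod $p$ cohomology of a tower of Shimura curves, with infinite level at $v$ and minimal level elsewhere, gives a smooth representation $\pi$ of $\GL_2(F_v)$ (see \S\ref{sec:global}, where definite quaternion algebras are also allowed).
One hopes that $\pi$ corresponds to $\rhobar$ under a mod $p$ local Langlands correspondence.
Its invariants under the first principal congruence subgroup $K_v(1)$ contain a representation $D_0(\rhobar)$ of $\GL_2(k_v)$, defined in \cite{BP} in terms of the set $W(\rhobar)$ of Serre weights of $\rhobar$.
We prove that they contain nothing more.

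\begin{thm}[Corollary \ref{cor:main}]\label{thm:intro}
Assume that $\rbar$ satisfies the Taylor--Wiles hypotheses listed in \S\ref{sec:global} and is generic above $p$ in the sense of Definition \ref{def:gen}.
Then $\pi^{K_v(1)}\cong D_0(\rhobar)$.
Consequently $\pi^{K_v(1)}$ is multiplicity free and is determined by $\rhobar$.
\end{thm}

For tamely ramified $\rhobar$ this is due to Hu--Wang \cite{HW} and, for $1$-generic $\rhobar$, to Le--Morra--Schraen \cite{LMS}.
For wildly ramified $\rhobar$ it is the main theorem of Le \cite{Le}, who assumes $2\leq r_i\leq p-5$ in the notation of Definition \ref{def:gen}.
Every representation which is generic in the sense of \cite[Definition 4.1]{Le} is generic in our sense, so Theorem \ref{thm:intro} contains \cite[Theorem 1.1]{Le}.

As in these works, we start from the patching functor $M_\infty$ of Emerton--Gee--Savitt \cite{EGS} and their theorem that it takes a lattice with irreducible cosocle in a \emph{single} tame type to a cyclic module.
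What has to be shown is that $M_\infty(P)$ is cyclic when $P$ is the integral projective envelope of a weight in $W(\rhobar)$.
This is a lattice in a sum of $2^f$ tame types $\sigma(\tau_J)$, where $f=[k_v:\F_p]$ and $J\subset\Z/f$.
The proof in \cite{Le} has three parts: an induction along a filtration of $P/p$, using the submodule structure found in \cite{LMS}; explicit presentations of multitype Barsotti--Tate deformation rings; and a second induction, which builds $P$ and $M_\infty(P)$ as iterated fiber products.
Multitype rings and gluing are also the tools used for related problems in \cite{LLM,DLH}.

We replace all three parts by a study of $\End(P)$, which is a ring of functions of $J$.
Let $y_i$ be the function equal to $p$ if $i\in J$ and to $0$ otherwise.
The argument runs as follows.
\begin{enumerate}
\item The unrestricted lifting ring of $\rhobar$ contains an element $Y_i$ whose value at every potentially Barsotti--Tate lift of type $\tau_J$ is $y_i(J)$.
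\item Since $Y_i$ preserves $M_\infty(P)$, the function $y_i$ preserves $P$.
A congruence for traces then forces the $y_i$ to generate $\End(P)$.
\item By Nakayama's lemma we may therefore replace $P$ by $P/(p,y_0,\dots,y_{f-1})P$.
This quotient is multiplicity free, and $M_\infty$ does not distinguish it from the reduction of a lattice in one tame type.
\end{enumerate}
Beyond the results quoted from \cite{EGS}, we need no presentation of a deformation ring and no information on extensions between Serre weights.

The representation theory is in \S\ref{sec:proj}, and the elements $Y_i$ are constructed in \S\ref{sec:def}.
The two are combined in \S\ref{sec:patch}, and \S\ref{sec:global} deduces the global statement.

\subsection{Acknowledgments}
The idea of working with the integral projective envelope is Le's, as is the insight that the theorem rests on lifts of distinct types being congruent modulo $p$ but not modulo $p^2$.
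Under his hypotheses, the existence of the $Y_i$ can be read off from \cite[Theorem 3.6]{Le}.
Lemma \ref{lem:rigid} sharpens a standard estimate on poles that appears in the proof of that theorem, and Proposition \ref{prop:basis} is a coarse relative of the gauge bases of \cite[\S 4]{LLLM}.
The structure of $\End(P)$ is not claimed as new: the $p$-adic group ring of $\mathrm{SL}_2(p^f)$ was described by Nebe \cite{Nebe}, and Proposition \ref{prop:end} is an instance of the self-duality of symmetric orders exploited there and in \cite{Plesken}.
The suggestion to view patched modules as modules over an endomorphism ring appears, for a single type, in the introduction of \cite{EGS}, where it is attributed to Helm.
No result of \cite{Le,LMS,HW} is used in our proofs.

\subsection{Notation}
Let $q=p^f$, let $K/\Q_p$ be unramified of degree $f$, and put $\Gamma=\GL_2(\F_q)$.
The coefficient field $\F$ is a finite extension of $\F_{q^2}$, which we enlarge when convenient; this does not affect Theorem \ref{thm:intro}.
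Put $\cO=W(\F)$ and $E=\cO[1/p]$.
For $i\in\Z/2f$, let $\iota_i:\F_{q^2}\to\F$ be $x\mapsto x^{p^i}$.
Objects indexed by $\Z/f$ are also regarded as indexed by $\Z/2f$.
For an assertion $\mathcal{A}$, the symbol $[\mathcal{A}]$ is $1$ if $\mathcal{A}$ holds and $0$ otherwise.

Let $K_2/K$ be the unramified quadratic extension, $e=q^2-1$, and $L=K_2(\varpi)$ with $\varpi^e=-p$.
Through $g\mapsto g(\varpi)/\varpi$, characters of $\F_{q^2}^\times$ become characters of the inertia group $I_K$.
Let $\omega_i$ be the Teichm\"uller lift of $\iota_i$, so that $\omega_{i+1}=\omega_i^p$.
The inertial local Langlands correspondence attaches to a nonscalar tame type $\tau$ an absolutely irreducible $E$-representation $\sigma(\tau)$ of $\Gamma$.
If $\tau$ is the sum of the pullbacks under the norm of two characters $\chi_1\neq\chi_2$ of $\F_q^\times$, this is the principal series induced from $\chi_1\otimes\chi_2$, of dimension $q+1$.
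If $\tau=\chi\oplus\chi^q$, it is the cuspidal representation attached to $\chi$, of dimension $q-1$.

The cyclotomic character has Hodge--Tate weight $1$.
Potentially Barsotti--Tate means potentially crystalline with all labeled Hodge--Tate weights $\{0,1\}$, and types are defined covariantly.
For $\rhobar:G_K\to\GL_2(\F)$, let $R^\square$ be the universal lifting ring over $\cO$, and let $R^\tau$ be its reduced $\cO$-flat quotient parameterizing potentially Barsotti--Tate lifts of type $\tau$.
A \emph{Serre weight} is an irreducible representation
\[
\bigotimes_{i\in\Z/f}\bigl(\Sym^{n_i-1}\F^2\otimes{\det}^{s_i}\bigr)^{(i)},\qquad 1\leq n_i\leq p,
\]
of $\Gamma$, where $(i)$ denotes the $i$-th Frobenius twist.
It belongs to $W(\rhobar)$ if $\rhobar$ has a crystalline lift with Hodge--Tate weights $\{s_i,s_i+n_i\}$ at $\iota_i$ for each $i$ (see \cite{BDJ,GLS} and \cite[\S 2.1]{EGS}).

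\section{Endomorphisms of $\GL_2(\F_q)$-projective envelopes}\label{sec:proj}

Fix a Serre weight
\begin{equation}\label{eq:sigma}
\sigma=\bigotimes_{i\in\Z/f}(\Sym^{n_i-1}\F^2)^{(i)},\qquad 1\leq n_i\leq p-1,
\end{equation}
and put $m_i=p-n_i$.
In this section we assume that the $n_i$ are not all $1$.
Let $P$ be the projective $\cO[\Gamma]$-envelope of $\sigma$.
Everything below extends to twists of $\sigma$ by twisting $P$ and the types.

For $J\subset\Z/f$ there is a subset $T\subset\Z/2f$, unique up to taking complements, such that $T$ contains exactly one of $i-1$ and $i$ if and only if $i\bmod f$ lies in $J$.
We have $T+f=T$ if $\#J$ is even, and $T+f=T^c$ if $\#J$ is odd.
Set
\[
\chi_T=\prod_{i\in T}\omega_i^{-m_i},\qquad \tau_J=\chi_T\oplus\chi_{T^c}.
\]
The next lemma is classical. We include the calculation because the labeling matters.

\begin{lemma}\label{lem:types}
The types $\tau_J$ are nonscalar and pairwise distinct, $\dim\sigma(\tau_J)=q+(-1)^{\#J}$, and $P[1/p]\cong\bigoplus_{J}\sigma(\tau_J)$.
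\end{lemma}
\begin{proof}
A sum $\sum_{i=0}^{f-1}\epsilon_im_ip^i$, with $\epsilon_i\in\{0,\pm1\}$ not all zero, is nonzero and has absolute value less than $q-1$.
It is therefore divisible by neither $q-1$ nor $q+1$.
Hence the $2^f$ characters $\chi_T$ with $T+f=T$ are distinct, and so are the $2^f$ characters with $T+f=T^c$.
As $\chi_T^q=\chi_{T+f}$, this proves all but the last assertion.

By \cite[\S 3, Lemmas 3.4 and 3.5]{BP}, $P/p\cong\bigotimes_iR_i^{(i)}$, where $R_i$ has a filtration whose graded pieces are $\Sym^{n_i-1}\F^2$ (twice) and $\Sym^{m_i-1}\F^2\otimes\det^{-m_i}\otimes(\F^2)^{(1)}$.
Let $g\in\Gamma$ have distinct eigenvalues, with Teichm\"uller lifts $a$ and $b$.
The Brauer character of $R_i$ at $g$ is $\frac{a^p-b^p}{a-b}(a^{-m_i}+b^{-m_i})$, so the character of $P$ at $g$ is
\[
\frac{a^q-b^q}{a-b}\prod_{i=0}^{f-1}\bigl(a^{-m_ip^i}+b^{-m_ip^i}\bigr).
\]
The fraction is $1$ if $g$ is split and $-1$ otherwise.
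Expanding the product gives the sum of the characters of the principal series $\sigma(\tau_J)$ in the first case, and of the cuspidal $\sigma(\tau_J)$ in the second.
In each case the remaining $\sigma(\tau_J)$ have trace zero at $g$.
Finally, $P$ and $\bigoplus_J\sigma(\tau_J)$ have the same dimension $2^fq$ and the same central character, and both characters vanish on nonsemisimple elements.
\end{proof}

Let $\cE=\End_{\cO[\Gamma]}(P)$.
This is a local ring with residue field $\F$, and we write $\fn$ for its maximal ideal.
By Lemma \ref{lem:types}, $\cE[1/p]$ is the algebra of all functions $J\mapsto x(J)\in E$, and elements of $\cE$ take values in $\cO$.

\begin{lemma}\label{lem:multfree}
The $\F[\Gamma]$-module $P/\fn P$ is multiplicity free.
\end{lemma}
\begin{proof}
As $P$ is projective, $\Hom_\Gamma(P,P/\fn P)$ is a quotient of $\cE/\fn=\F$.
So $\sigma$ occurs only once in $P/\fn P$.
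By the dual of \cite[Proposition 3.6 and Corollary 3.11]{BP}, a quotient of $P/p$ in which $\sigma$ occurs once is multiplicity free.
\end{proof}

For $i\in\Z/f$, define $y_i\in\cE[1/p]$ by $y_i(J)=p\,[i\in J]$.
The hypothesis of the following proposition will be supplied by patching.

\begin{prop}\label{prop:end}
If every $y_i$ lies in $\cE$, then $\cE=\cO[y_0,\dots,y_{f-1}]$ and $\fn=(p,y_0,\dots,y_{f-1})$.
\end{prop}
\begin{proof}
Let $U\subset\Gamma$ be a Sylow $p$-subgroup, of order $q$.
Since $P$ is free over $\cO[U]$, the trace on $P$ of any $x\in\cE$ is divisible by $q$.
This trace is $\sum_J(q+(-1)^{\#J})x(J)$, so
\begin{equation}\label{eq:trace}
\sum_J(-1)^{\#J}x(J)\in p^f\cO\qquad\text{for all }x\in\cE.
\end{equation}
The monomials $\prod_{i\in I}y_i$, for $I\subset\Z/f$, form an $E$-basis of $\cE[1/p]$.
Let $c_I$ be the coordinates of an element $x\in\cE$.
Then $x(J)=\sum_{I\subset J}p^{\#I}c_I$, and M\"obius inversion gives
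\[
\sum_{J\subset I}(-1)^{\#J}x(J)=(-p)^{\#I}c_I.
\]
The element $\prod_{i\notin I}(p-y_i)$ of $\cE$ has value $p^{f-\#I}[J\subset I]$ at $J$.
Applying \eqref{eq:trace} to its product with $x$, we get $p^fc_I\in p^f\cO$.
Thus $c_I\in\cO$.
The description of $\fn$ follows because $y_i^2=py_i$.
\end{proof}

\section{Tame types and the unrestricted deformation ring}\label{sec:def}

\begin{defn}[{\cite[Definition 11.7]{BP}, \cite[Definition 2.1.1]{EGS}}]\label{def:gen}
A continuous representation $\rhobar:G_K\to\GL_2(\F)$ is \emph{generic} if, up to twist, $\rhobar^{\mathrm{ss}}|_{I_K}$ has one of the following forms:
\begin{enumerate}
\item $\prod_{i=0}^{f-1}(\ovl\omega_i\ovl\omega_{i+f})^{r_i+1}\oplus1$, where $0\leq r_i\leq p-3$, and the $r_i$ are neither all $0$ nor all $p-3$;
\item $\xi\oplus\xi^q$, where $\xi=\prod_{i=0}^{f-1}\ovl\omega_i^{\,r_i+1}$ with $1\leq r_0\leq p-2$ and $0\leq r_i\leq p-3$ for $i>0$.
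\end{enumerate}
\end{defn}

For such $\rhobar$, the ratio of the two characters in $\rhobar^{\mathrm{ss}}|_{I_K}$, taken in either order, has the form
\begin{equation}\label{eq:digits}
\prod_{i\in\Z/2f}\ovl\omega_i^{\,\ell_i},\qquad 1\leq\ell_i\leq p-2,\quad\text{the $\ell_i$ neither all $1$ nor all $p-2$}.
\end{equation}
Indeed, in the first case $\ell_i=\ell_{i+f}=r_i+1$.
In the second, $\ell_0=r_0$, $\ell_i=r_i+1$ for $0<i<f$, and $\ell_{i+f}=p-1-\ell_i$.
Inverting the ratio replaces $\ell_i$ by $p-1-\ell_i$.

Fix a generic $\rhobar$ and $\sigma\in W(\rhobar)$.
No weight in $W(\rhobar)$ has a factor $\Sym^{p-1}\F^2$ (see \cite[\S 11]{BP} or \cite[\S 2.1]{EGS}).
After twisting $\rhobar$ and its lifts by a tame character of finite order, we may thus assume that $\sigma$ is given by \eqref{eq:sigma}.
Lemma \ref{lem:residual} will show that the $n_i$ are not all $1$, so that \S\ref{sec:proj} applies.

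\subsection{Bases of \'etale $\varphi$-modules}
Let $A$ be a complete local Noetherian $\cO$-algebra with finite residue field, and write $A(\!(t)\!)$ for $\varprojlim_n(A/\fm_A^n)(\!(t)\!)$.
Let $\varphi$ be its continuous $A$-algebra endomorphism with $\varphi(t)=t^p$.
Put $K_\infty=K((-p)^{1/p^\infty})$.
Fontaine's contravariant functor for $G_{K_\infty}$ attaches to $\rho:G_K\to\GL_2(A)$ an \'etale $\varphi$-module $\cM(\rho)=\prod_{i\in\Z/f}\cM_i$, compatibly with change of $A$ (see \cite[\S 1.2]{Kisin09}).
Here $\cM_i$, the factor on which $W(\F_q)$ acts through $\iota_i$, is free of rank two over $A(\!(t)\!)$, and $\varphi$ maps $\cM_{i+1}$ semilinearly to $\cM_i$.

A \emph{basis} $\beta$ of $\cM(\rho)$ is a family of bases $\beta_i$ of the $\cM_i$, written as rows.
We define its \emph{matrices} $C=(C_i)_i$ by
\[
\varphi(\beta_{i+1})=\beta_i\,C_i\diag(t^{-m_i},1).
\]
The basis $\beta h=(\beta_ih_i)_i$ then has matrices
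\begin{equation}\label{eq:change}
h_i^{-1}C_i\,\Phi_i(h_{i+1}),\qquad\text{where}\quad
\Phi_i\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\varphi(a)&t^{-m_i}\varphi(b)\\t^{m_i}\varphi(c)&\varphi(d)\end{pmatrix}.
\end{equation}
Let $\Lambda=\Lambda(A)$ be $\Mat_2(A[\![t]\!])$, and let $\fI=\fI(A)$ be the subring of matrices that are lower triangular modulo $t$.
Since $0<m_i<p$, the elements of $\Phi_i(\fI)$ lie in $\Lambda$ and are diagonal modulo $t$.

\begin{lemma}\label{lem:residual}
The module $\cM(\rhobar)$ has a basis $\ovl\beta$ with matrices $\ovl C_i=\diag(t,1)B_i$, where $B_i\in\GL_2(\F[\![t]\!])$.
Moreover:
\begin{enumerate}
\item if $n_i=1$, then $(B_i)_{22}$ is a unit;
\item if $m_i=1$, then $(B_i)_{21}$ is a unit;
\item the $n_i$ are not all $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a crystalline lift of $\rhobar$ with Hodge--Tate weights $\{0,n_i\}$.
As these lie in $[0,p]$ and $K$ is unramified, \cite[Theorem 4.22]{GLS} gives a basis of its Kisin module in which $\varphi$ has matrices $G_i\diag((t+p)^{n_i},1)G_i'$, with $G_i$ invertible and $G_i'$ congruent to $1$ modulo the maximal ideal of the coefficient ring.
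By reduction we get a basis $\gamma$ of $\cM(\rhobar)$ with $\varphi(\gamma_{i+1})=\gamma_iB_i\diag(t^{n_i},1)$.
Take $\ovl\beta_i=\gamma_i\diag(t^{-1},1)$.
If $2\leq n_i\leq p-2$ for all $i$, there is nothing more to prove.

In general, $\rhobar|_{G_{K_2}}$ is reducible, so its $\varphi$-module $\prod_{i\in\Z/2f}\cM_i$ has a submodule of rank one.
Let it be spanned by vectors $\gamma_iz_i$, where $z_i\in\F[\![t]\!]^2$ and $z_i(0)\neq0$.
Let $S$ be the set of $i\in\Z/2f$ for which the second coordinate of $z_{i+1}(0)$ vanishes.
Since $0<n_i<p$, the vector $\diag(t^{n_i},1)\varphi(z_{i+1})$ has leading term proportional to $t^{n_i}\binom10$ if $i\in S$, and to $\binom01$ otherwise.
This has two consequences.

First, $z_i(0)$ is proportional to the first column of $B_i(0)$ if $i\in S$, and to the second otherwise.
Second, by the usual formula in rank one \cite[\S 6]{GLS}, the characters in $\rhobar^{\mathrm{ss}}|_{I_K}$ are $\prod_{i\in S}\ovl\omega_i^{\,n_i}$ and $\prod_{i\notin S}\ovl\omega_i^{\,n_i}$.
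Using $\ovl\omega_i^{\,p}=\ovl\omega_{i+1}$ to write their ratio as $\prod_i\ovl\omega_i^{\,\ell_i}$ with $0\leq\ell_i\leq p-1$, we obtain the following table.
\[
\begin{array}{c|c|c}
 & i-1\in S & i-1\notin S\\ \hline
i\in S & B_i(0)_{21}=0,\quad \ell_i=n_i & B_i(0)_{21}\neq0,\quad \ell_i=n_i-1\\
i\notin S & B_i(0)_{22}=0,\quad \ell_i=m_i & B_i(0)_{22}\neq0,\quad \ell_i=m_i-1
\end{array}
\]
By uniqueness of expansions in base $p$, these $\ell_i$ satisfy \eqref{eq:digits}.
So $n_i=1$ can occur only on the diagonal of the table, and $m_i=1$ only off the diagonal.
As $B_i(0)$ is invertible, (1) and (2) follow.
If all $n_i$ were $1$, then $S$ would be $\Z/2f$ or empty, and the $\ell_i$ would be all $1$ or all $p-2$, contrary to \eqref{eq:digits}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\F'/\F$ be finite and let $X_i\in\Mat_2(\F'(\!(t)\!))$ for $i\in\Z/f$.
Suppose that $Z_i=\ovl C_i\Phi_i(X_{i+1})$ lies in $X_i\Lambda+\Lambda$ for every $i$.
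Then $X_i\in\fI$ for every $i$.
\end{lemma}
\begin{proof}
Write $X_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$, and let $N\geq0$ be minimal such that $t^NX_i\in\Lambda$ for all $i$.
Since $t\,\ovl C_i^{-1}\in\Lambda$, the poles of $\Phi_i(X_{i+1})$ have order at most $N+1$.
Hence $pN-(p-1)\leq N+1$, and so $N\leq1$.
A pole of $a_{i+1}$, $b_{i+1}$ or $d_{i+1}$ would give $\Phi_i(X_{i+1})$ a pole of order at least $p>2$.
Thus only the $c_i$ can have poles.
It follows that the first row of $Z_i$ is integral and that the second has at most a simple pole.
So $\Phi_i(X_{i+1})=B_i^{-1}\diag(t^{-1},1)Z_i$ has at most a simple pole.

Suppose that $c_{i+1}$ has a pole.
Then $t^{m_i}\varphi(c_{i+1})$ has a pole of order $n_i$, so $n_i=1$.
By Lemma \ref{lem:residual}(1), $(Z_i)_{21}$ has a pole, and therefore so does $c_i$.
Repeating this shows that all $n_i$ are $1$, contrary to Lemma \ref{lem:residual}(3).
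Hence all $X_i$, and so all $Z_i$, lie in $\Lambda$.

Suppose that $b_{i+1}(0)\neq0$.
Then $t^{-m_i}\varphi(b_{i+1})$ has a pole of order $m_i$, so $m_i=1$.
By Lemma \ref{lem:residual}(2), $(Z_i)_{22}$ has a pole, which is impossible.
\end{proof}

By a \emph{point} we mean a local $\cO$-algebra map $x:R^\square\to\cO'$, where $\cO'$ is the ring of integers in a finite extension of $E$.
Let $\rho^\square$ be the universal lift, and let a subscript $x$ denote specialization at $x$.

\begin{prop}\label{prop:basis}
There is a basis $\beta$ of $\cM(\rho^\square)$ lifting $\ovl\beta$ with the following property.
Let $x$ be a point, and let $\gamma$ be a basis of $\cM(\rho_x)$ whose matrices lie in $\Lambda(\cO')$ and have determinants in $(t+p)\cO'[\![t]\!]^\times$.
Then $\beta_x=\gamma h$ with all $h_i\in\fI(\cO')^\times$.
\end{prop}
\begin{proof}
Let $V$ (resp.\ $V'$) be the sum of $f$ copies of the free $\cO$-module on those matrices $t^jE_{kl}$ which do not lie in $\fI$ (resp.\ $\Lambda$), where the $E_{kl}$ are the matrix units.
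For Artinian $A$ we have
\[
V\otimes A=\bigl(\Mat_2(A(\!(t)\!))/\fI\bigr)^f,\qquad V'\otimes A=\bigl(\Mat_2(A(\!(t)\!))/\Lambda\bigr)^f.
\]
The formula $\partial(X)_i=\ovl C_i\Phi_i(X_{i+1})-X_i\ovl C_i$ defines an $\F$-linear map $V\otimes\F\to V'\otimes\F$, which is injective by Lemma \ref{lem:rigid}.
Choose an $\cO$-linear map $s:V'\to V$ lifting a left inverse of $\partial$.

Let $A$ be Artinian, and consider a basis over $A$ which lifts $\ovl\beta$ and has matrices $C$.
Multiply it by $1+X$, where the coefficients of $X$ lie in an ideal $I\subset\fm_A$ with $\fm_AI=0$.
By \eqref{eq:change} the new matrices are $C'=C+\partial(X)$, so
\begin{equation}\label{eq:first}
s(C')=s(C)+X\quad\text{in }V\otimes A.
\end{equation}

Start with any basis of $\cM(\rho^\square)$ lifting $\ovl\beta$.
Its matrices satisfy $s(C)=0$ modulo $\fm_{R^\square}$, because $\ovl C_i\in\Lambda$.
If $s(C)=0$ modulo $\fm_{R^\square}^n$, then by \eqref{eq:first} a change of basis congruent to $1$ modulo $\fm_{R^\square}^n$ achieves the same modulo $\fm_{R^\square}^{n+1}$.
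In the limit we obtain a basis $\beta$ with $s(C)=0$ modulo every power of $\fm_{R^\square}$.

Now let $x$ and $\gamma$ be as in the statement, and write $\beta_x=\gamma h$.
Let $X_i$ be the reduction of $h_i^{-1}$ modulo $\fm_{\cO'}$.
By \eqref{eq:change}, the reductions of the matrices of $\gamma$ are $X_i^{-1}\ovl C_i\Phi_i(X_{i+1})$.
Lemma \ref{lem:rigid} shows that $X_i\in\fI$.
Taking determinants, we see that the $t$-adic valuations $\nu_i$ of $\det X_i$ satisfy $\nu_i=p\nu_{i+1}$, so they all vanish.
Thus the $h_i$ lie in $\fI^\times$ modulo $\fm_{\cO'}$.

Suppose that they do so modulo $\fm_{\cO'}^n$, and write $h=g(1+X')$ with $g_i\in\fI(\cO')^\times$ and $X'\equiv0$ modulo $\fm_{\cO'}^n$.
The basis $\gamma g$ lifts $\ovl\beta$, and its matrices lie in $\Lambda$, so they are killed by $s$.
So are the matrices of $\beta_x$.
By \eqref{eq:first} for $A=\cO'/\fm_{\cO'}^{n+1}$, the $X'_i$ lie in $\fI$ modulo $\fm_{\cO'}^{n+1}$.
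The proposition follows by induction on $n$.
\end{proof}

\subsection{Kisin modules and the elements $Y_i$}

\begin{lemma}\label{lem:shape}
Let $x$ be a point such that $\rho_x$ is potentially Barsotti--Tate of type $\tau_J$.
Then $\cM(\rho_x)$ has a basis $\gamma$ whose matrices satisfy
\begin{equation}\label{eq:shape}
C_i\in\Lambda(\cO'),\qquad \det C_i\in(t+p)\cO'[\![t]\!]^\times,\qquad
\begin{cases}C_i(0)_{12}=0&\text{if }i\notin J,\\ C_i(0)_{11}=0&\text{if }i\in J.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $u^e=t$.
The \'etale $\varphi$-module of $\rho_x|_{G_L}$ is $\prod_{i\in\Z/2f}\cM_i\otimes_{\cO'(\!(t)\!)}\cO'(\!(u)\!)$.
The group $\Gal(L/K)$ acts on it: inertia fixes $\cM_i$ and multiplies $u$ by $\omega_i$ in the $i$-th factor, and the involution fixing $\varpi$ exchanges the factors $i$ and $i+f$.
Since $\rho_x|_{G_L}$ is Barsotti--Tate, this module contains a $\Gal(L/K)$-stable Kisin module $\prod_i\fM_i$ (\cite{Kisin06}; see \cite{CL} or \cite[\S 2]{LLLM} for descent data).
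We use the following standard properties.
\begin{itemize}
\item $\fM_i=\fM_{i+f}$ is a free $\cO'[\![u]\!]$-module of rank two spanning $\cM_i\otimes\cO'(\!(u)\!)$.
\item $\varphi$ maps $\fM_{i+1}$ to $\fM_i$, with determinant a unit times $u^e+p$.
\item Inertia acts on $\fM_i/u\fM_i$ by $\tau_J^\vee$. (The dual appears because the functor is contravariant.)
\end{itemize}

For $T\subset\Z/2f$, put $k_i(T)=\sum_{j=0}^{2f-1}[i+j\in T]\,m_{i+j}p^j$.
Then
\begin{equation}\label{eq:k}
\chi_T^{-1}=\omega_i^{k_i(T)},\qquad p\,k_{i+1}(T)=k_i(T)+e\,m_i[i\in T].
\end{equation}
Of the two complementary sets defining $\tau_J$, let $T_i$ be the one containing $i-1$.
Thus $T_{i+1}=T_i$ if $i\notin J$, and $T_{i+1}=T_i^c$ if $i\in J$.
Comparing leading digits, and recalling that the $m_j$ are not all $p-1$, we see that $\kappa_i=k_i(T_i)-k_i(T_i^c)$ satisfies $0<\kappa_i<e$.

Put $D_i(T)=\diag(u^{k_i(T)},u^{k_i(T^c)})$.
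As inertia acts through a group of order prime to $p$, the module $\fM_i$ has a basis of eigenvectors.
By \eqref{eq:k} we can write it as $\gamma_iD_i(T_i)$ with $\gamma_i$ invariant, that is, with $\gamma_i$ a basis of $\cM_i$.
Since $T_{i+f}=T_i+f$, the matrix $D_i(T_i)$ depends only on $i$ modulo $f$, and we may take $\gamma_{i+f}=\gamma_i$.

Let $A_i=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Mat_2(\cO'[\![u]\!])$ be the matrix of $\varphi:\fM_{i+1}\to\fM_i$ in the bases of eigenvectors.
By \eqref{eq:k}, $\varphi(D_{i+1}(T_{i+1}))=D_i(T_{i+1})\diag(t^{m_i},1)$.
Hence $\gamma$ has matrices $C_i=D_i(T_i)A_iD_i(T_{i+1})^{-1}$, that is,
\[
C_i=\begin{pmatrix}a&u^{\kappa_i}b\\u^{-\kappa_i}c&d\end{pmatrix}\ \text{ if }i\notin J,\qquad
C_i=\begin{pmatrix}u^{\kappa_i}a&b\\c&u^{-\kappa_i}d\end{pmatrix}\ \text{ if }i\in J.
\]
The entries of $C_i$ are series in $t=u^e$.
Since $0<\kappa_i<e$ and $\det C_i=\det A_i$, this gives \eqref{eq:shape}.
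\end{proof}

\begin{thm}\label{thm:Y}
For each $i\in\Z/f$ there is an element $Y_i\in R^\square$ whose image in $R^{\tau_J}$ is $p\,[i\in J]$ for every $J\subset\Z/f$.
\end{thm}
\begin{proof}
Let $C$ be the matrices of the basis $\beta$ of Proposition \ref{prop:basis}.
Let $b,c\in R^\square$ be the coefficients of $t^0$ in $(C_i)_{12}$ and $(C_i)_{21}$, and write $\det C_i=\sum_{j\in\Z}\delta_jt^j$.
As $\det\ovl C_i=t\det B_i$, the element $\delta_1$ is a unit.
Hence so is $\lambda=\sum_{j\geq1}\delta_j(-p)^{j-1}$, and we set
\[
Y_i=-bc/\lambda.
\]
Because $R^{\tau_J}$ is reduced and $\cO$-flat, it is enough to evaluate $Y_i$ at a point $x$ which factors through $R^{\tau_J}$.
By \eqref{eq:change}, a change of basis in $\fI(\cO')^\times$ preserves integrality, and multiplies $\det C_i$ and each entry in the first row of $C_i(0)$ by a unit.
It therefore preserves \eqref{eq:shape}.
By Lemma \ref{lem:shape} and Proposition \ref{prop:basis}, the matrix $C_{i,x}$ satisfies \eqref{eq:shape}.

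If $i\notin J$, then $b_x=0$, so $Y_{i,x}=0$.
If $i\in J$, then $\delta_{0,x}=-b_xc_x$.
Also $\det C_{i,x}$ vanishes at $t=-p$, which says that $\delta_{0,x}=p\lambda_x$.
Thus $Y_{i,x}=p$.
\end{proof}

\section{Patching functors and cyclicity}\label{sec:patch}

We keep a generic $\rhobar$.
The weights in $W(\rhobar)$ share a central character, and from now on the center of $\Gamma$ acts on all modules by its Teichm\"uller lift.
Let $M_\infty$ be a minimal fixed determinant patching functor over $\cO$ for $\rhobar^\vee$, in the sense of \cite[Definition 6.1.3]{EGS}, with determinant matching this central character.
Our normalizations are those of \cite{Le}, which differ from those of \cite{EGS} by passage to contragredient Galois representations.

Thus $M_\infty$ is an exact $\cO$-linear functor from finitely generated $\cO[\Gamma]$-modules to finitely generated $R_\infty$-modules, where $R_\infty$ is a complete local Noetherian $R^\square$-algebra with maximal ideal $\fm_\infty$ and residue field $\F$.
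We use four facts from \cite{EGS}.
\begin{itemize}
\item[(E1)] If $\sigma^\circ$ is a lattice in a tame type $\sigma(\tau)$, then $R^\square$ acts on $M_\infty(\sigma^\circ)$ through $R^\tau$. This is part of the definition.
\item[(E2)] For a Serre weight $\sigma$, we have $M_\infty(\sigma)\neq0$ if and only if $\sigma\in W(\rhobar)$ \cite[Theorem 9.1.1]{EGS}.
\item[(E3)] If $\tau$ is tame and nonscalar and $\sigma^\circ\subset\sigma(\tau)$ is a lattice with irreducible cosocle, then $M_\infty(\sigma^\circ)$ is cyclic \cite[Theorem 10.1.1]{EGS}.
\item[(E4)] There is a tame type $\tau$ such that every weight in $W(\rhobar)$ occurs in the reduction of $\sigma(\tau)$ \cite[Proposition 3.5.2]{EGS}.
\end{itemize}

Fix $\sigma\in W(\rhobar)$, and let $P$, $\fn$, $\tau_J$, $y_i$ and $Y_i$ be as in \S\S\ref{sec:proj}--\ref{sec:def}.
Let $P_J$ be the image of $P$ in $\sigma(\tau_J)$, a lattice with cosocle $\sigma$.

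\begin{prop}\label{prop:action}
Each $y_i$ preserves $P$ and acts on $M_\infty(P)$ as $Y_i$.
Moreover, $\fn M_\infty(P)\subset\fm_\infty M_\infty(P)$.
\end{prop}
\begin{proof}
The lattice $P'=\bigoplus_JP_J$ contains $P$ and is preserved by $y_i$.
By (E1) and Theorem \ref{thm:Y}, $y_i$ acts on $M_\infty(P')$ as $Y_i$.
It therefore preserves the $R_\infty$-submodule $M_\infty(P)$.
By exactness, $M_\infty$ kills the image of $y_i:P\to P'/P$.
But a nonzero quotient of $P$ surjects onto $\sigma$, and $M_\infty(\sigma)\neq0$.
So this image is zero, which proves the first assertion.

Proposition \ref{prop:end} now gives $\fn=(p,y_0,\dots,y_{f-1})$.
The element $Y_i(Y_i-p)$ kills the nonzero module $M_\infty(P)$, so $Y_i$ maps into $\fm_\infty$.
The second assertion follows.
\end{proof}

\begin{thm}\label{thm:cyclic}
The $R_\infty$-module $M_\infty(P)$ is cyclic and nonzero.
\end{thm}
\begin{proof}
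It is nonzero by (E2).
By exactness, $M_\infty(P/\fn P)=M_\infty(P)/\fn M_\infty(P)$.
In view of Proposition \ref{prop:action} and Nakayama's lemma, it suffices to show that this module is cyclic.

The type in (E4) has $\sigma$ in its reduction, so it is some $\tau_J$ by Brauer reciprocity.
Since $\fn$ acts on $P_J$ through $p\cO$, there is a surjection $P/\fn P\to P_J/p$.
Its source is multiplicity free by Lemma \ref{lem:multfree}, and its target contains every weight in $W(\rhobar)$.
Its kernel therefore contains none of them, and is killed by $M_\infty$ by (E2).
Hence $M_\infty(P/\fn P)\cong M_\infty(P_J)/p$, which is cyclic by (E3).
\end{proof}

\section{Global results}\label{sec:global}

Recall that $F$ is totally real and unramified at $p\geq5$.
Fix a quaternion algebra $D$ over $F$ which splits at the places above $p$ and at no more than one infinite place.
We work with the first \'etale cohomology of the associated Shimura curves if $D$ is indefinite, and with algebraic modular forms if $D$ is definite.
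Let $\rbar:G_F\to\GL_2(\F)$ be continuous, and assume the following.
\begin{enumerate}
\item The Hecke eigensystem of $\rbar$ occurs in these spaces at some level.
\item The restriction of $\rbar$ to $G_{F(\zeta_p)}$ is absolutely irreducible.
\item When $p=5$, the projective image of that restriction is not $A_5$.
\item For every $w\mid p$, the representation $\rbar|_{G_{F_w}}$ is generic.
\item For every finite place $w$ at which $D$ ramifies, $\rbar|_{G_{F_w}}$ is not scalar.
\end{enumerate}
These are the hypotheses of \cite[\S 5]{Le}, except that (4) refers to the less restrictive Definition \ref{def:gen}.

Fix $v\mid p$, and take $K=F_v$ and $\rhobar=\rbar|_{G_K}$, so that $\Gamma=\GL_2(k_v)$.
Let $S^{\min}$ be the space of \cite[\S 6.5]{EGS}, which has minimal level and coefficients away from $v$ and infinite level at $v$.
Let $\pi$ be the Hecke eigenspace for $\rbar$ in $S^{\min}\otimes_\cO\F$, with the Galois action factored out when $D$ is indefinite.
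This is the admissible representation denoted $(M^{\min})^*$ in \cite[\S 5]{Le}.
The construction of \cite[\S\S 6.2 and 6.5]{EGS} provides a functor $M_\infty$ as in \S\ref{sec:patch}, together with isomorphisms
\begin{equation}\label{eq:fiber}
\Hom_\Gamma(V,\pi^{K_v(1)})\cong\Hom_\F\bigl(M_\infty(V)/\fm_\infty M_\infty(V),\F\bigr)
\end{equation}
which are natural in the finitely generated $\cO[\Gamma]$-module $V$.

\begin{thm}\label{thm:multone}
Under hypotheses $(1)$--$(5)$, each $\sigma\in W(\rhobar)$ occurs exactly once as a Jordan--H\"older factor of $\pi^{K_v(1)}$.
\end{thm}
\begin{proof}
The multiplicity is $\dim_\F\Hom_\Gamma(P,\pi^{K_v(1)})$.
This equals $1$ by \eqref{eq:fiber} and Theorem \ref{thm:cyclic}.
\end{proof}

Consider the finite-dimensional representations of $\Gamma$ with socle $\bigoplus_{\sigma\in W(\rhobar)}\sigma$ in which each $\sigma\in W(\rhobar)$ occurs only once as a Jordan--H\"older factor.
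By \cite[Theorem 1.1]{BP}, exactly one of them, up to isomorphism, is maximal for inclusion.
This is $D_0(\rhobar)$, and it is multiplicity free.

\begin{cor}\label{cor:main}
Under hypotheses $(1)$--$(5)$, there is an isomorphism $\pi^{K_v(1)}\cong D_0(\rhobar)$ of $\GL_2(k_v)$-representations.
Consequently $\pi^{K_v(1)}$ is multiplicity free and is determined by $\rhobar$.
\end{cor}
\begin{proof}
By \eqref{eq:fiber}, (E2) and Theorem \ref{thm:multone}, $\pi^{K_v(1)}$ is one of the representations just considered.
By maximality, it suffices to embed $D_0(\rhobar)$ in it.
This is \cite[Proposition 9.3]{Breuil}, and can be seen directly as follows.
The quotient $D_0(\rhobar)/\soc D_0(\rhobar)$ contains no weight in $W(\rhobar)$, so $M_\infty(\soc D_0(\rhobar))\to M_\infty(D_0(\rhobar))$ is an isomorphism.
By \eqref{eq:fiber}, an isomorphism $\soc D_0(\rhobar)\cong\soc\pi^{K_v(1)}$ extends to a map $D_0(\rhobar)\to\pi^{K_v(1)}$.
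This map is injective on the socle, and hence injective.
\end{proof}

\end{document}
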